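\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\epsilon}
\newcommand{\bL}{\bar L}
\newcommand{\bH}{\bar H}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title{Almost sure limit theorems for power variations\\ of L\'evy driven moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basse-O'Connor, Lachi\`eze-Rey and Podolskij found three first order limits for the power variation of a stationary increments L\'evy driven moving average. One holds stably in law and two hold in probability. We determine the almost sure behaviour along the full sequence of uniform grids, for symmetric L\'evy drivers and all powers $p>0$. The stable limit is replaced by a pathwise expansion, and the other two limits hold almost surely. For general drivers, however, the law of large numbers can hold in probability and fail almost surely. For rough kernels the strong law holds if and only if $A(\log n)=o(A(n))$, where $A(v)/v$ is the $p$th absolute moment of the truncated driver at time $1/v$. When this condition fails, a law of Erd\H os--R\'enyi type gives the exact upper and lower limits.
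\end{abstract}

\section{Introduction and main results}

Power variations are used to infer the fine structure of a process from one discretely observed path. It is therefore natural to ask how they behave along that path as the grid is refined. For L\'evy processes and powers above the Blumenthal--Getoor index, almost sure convergence is classical \cite{HM}. We study the question for the process
\begin{equation}\label{X}
X_t=\int_{-\infty}^t\{g(t-s)-g_0(-s)\}\,dL_s,\qquad t\ge0 .
\end{equation}
Here $g$ and $g_0$ vanish on $(-\infty,0)$, and $L$ is a symmetric L\'evy process on $\R$ with Gaussian variance $\tau^2\geq 0$, L\'evy measure $\nu$ and Blumenthal--Getoor index $\beta\in[0,2]$. For $k\in\N$ and $p>0$ let
\[
\Delta^n_{i,k}X=\sum_{j=0}^k(-1)^j\binom kjX_{(i-j)/n},\qquad
V(p;k)_n=\sum_{i=k}^n|\Delta^n_{i,k}X|^p .
\]

Suppose that $g(t)\sim c_0t^\alpha$ at zero, $\tau=0$ and $\beta<2$. The main theorem of Basse-O'Connor, Lachi\`eze-Rey and Podolskij \cite[Theorem 1.1]{BLP} gives three limits for the normalised power variation:
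\begin{itemize}
\item stable convergence in law to a randomly weighted sum over the jumps of $L$, if $\alpha<k-1/p$ and $p>\beta$;
\item convergence in probability to a constant, if $L$ is $\beta$-stable, $\alpha<k-1/\beta$ and $p<\beta$;
\item convergence in probability to a random integral, if $p\ge1$ and $\alpha>k-1/(\beta\vee p)$.
\end{itemize}
Our aim is the almost sure form of this theorem. The grids are not nested, and the reduction to the ergodic theorem in \cite{BLP} preserves only the law of the statistic for each fixed $n$, so other arguments are needed. We use the following conditions.

\medskip\noindent\textbf{Assumption (G):} The integrals \eqref{X} exist. The function $g$ is $C^k$ on $(0,\infty)$, and $|g^{(k)}|$ is non-increasing near infinity. For some $\alpha>0$ and $c_0\ne0$ we have $g(t)\sim c_0t^\alpha$ and $g^{(k)}(t)=O(t^{\alpha-k})$ as $t\downarrow0$.

\medskip\noindent\textbf{Assumption (G-crit):} In addition, $g^{(k)}(t)\sim c_1t^{\alpha-k}$ as $t\downarrow0$ for some $c_1\ne0$.

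\medskip
Assumption (G) is weaker than assumption (A) of \cite{BLP}. We need (G-crit) only when $\alpha=k-1/p$.

Let $\bL$ be $L$ without its jumps of modulus greater than one, and set
\[
\kappa_n(t)=n^k\sum_{j=0}^k(-1)^j\binom kjg(t-j/n),\qquad
h_k(x)=\sum_{j=0}^k(-1)^j\binom kj(x-j)_+^\alpha,
\]
\[
U_n=n^{kp-1}V(p;k)_n,\qquad
b_n=\E\Big|\int_0^1\kappa_n\,d\bL\Big|^p,\qquad
A(v)=v\,\E|\bL_{1/v}|^p .
\]
For $\alpha\le k-1/p$, a unit jump of $L$ at time $s$ contributes about $r_nH(ns)$ to $U_n$, where
\begin{align*}
r_n&=n^{(k-\alpha)p-1},& H(x)&=|c_0|^p\sum_{l\in\Z}|h_k(l-x)|^p&&\text{if }\alpha<k-1/p,\\
r_n&=\log n,& H(x)&=|c_1|^p&&\text{if }\alpha=k-1/p .
\end{align*}
Thus $U_n/r_n$ equals $n^{\alpha p}V(p;k)_n$ in the first case and $n^{\alpha p}V(p;k)_n/\log n$ in the second. The function $H$ is continuous and $1$-periodic, and we write $\bH=\int_0^1H$. Finally, put $Q(u)=\tau^2u^2+\int_{|x|\le1}(u^2x^2\wedge1)\,\nu(dx)$ and consider the conditions
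\begin{gather}
p\ge2,\qquad\text{or}\qquad \tau=0\ \text{ and }\int_{|x|\le1}|x|^p\,\nu(dx)<\infty;\label{fin}\\
\int_0^1Q(t^{\alpha-k})\,dt<\infty.\label{diff}
\end{gather}

\begin{theo}[Almost sure asymptotics]\label{main}
Assume (G), and assume (G-crit) if $\alpha=k-1/p$.
\begin{itemize}
\item[(i)] If $\alpha\le k-1/p$ and \eqref{fin} holds, then
\[
\frac{U_n}{r_n}-\sum_{s\in[0,1]}|\Delta L_s|^pH(ns)\longrightarrow\tau^2\bH\,\1_{\{p=2\}}\qquad\text{a.s.}
\]
\item[(ii)] Suppose that $\alpha\le k-1/p$ and \eqref{fin} fails, or that $\alpha>k-1/p$ and $b_n\to\infty$. Then $U_n/b_n\to1$ in probability. For $\alpha\ge k-1/p$ the convergence is almost sure. For $\alpha<k-1/p$ it is almost sure if and only if
\begin{equation}\label{crit}
\lim_{n\to\infty}\frac{A(\log n)}{A(n)}=0 .
\end{equation}
\item[(iii)] Let $\alpha>k-1/p$. If \eqref{diff} holds, then $F_t=\int_{-\infty}^tg^{(k)}(t-s)\,dL_s$ exists and, for a measurable version,
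\[
U_n\longrightarrow\int_0^1|F_t|^p\,dt<\infty\qquad\text{a.s.}
\]
If \eqref{diff} fails and $\alpha\notin\N$, then $b_n\to\infty$, so that (ii) applies.
\end{itemize}
\end{theo}

For $\alpha\notin\N$ the three cases cover every $k$, every $p>0$ and every symmetric $L$. For integer $\alpha>k-1/p$ the remaining cases are described in Proposition~\ref{smooth}. The law of large numbers of \cite{BLP} becomes a strong law with no additional hypothesis.

\begin{cor}\label{stable}
Assume (G), and let $L$ be symmetric $\beta$-stable with $\beta<2$. If $\alpha<k-1/\beta$ and $p<\beta$, then
\[
n^{-1+p(\alpha+1/\beta)}V(p;k)_n\longrightarrow m_p:=|c_0|^p\|h_k\|_{L^\beta(\R)}^p\,\E|L_1|^p\qquad\text{a.s.}
\]
\end{cor}

Our second theorem measures the failure of the strong law. Let
\[
\rho(v)=\inf\{x\ge0:\nu(\{y:x<|y|\le1\})\le v\},\qquad w_m=\rho(m)^p,
\]
and define the deterministic numbers
\begin{equation}\label{en}
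e_n^\pm=\sup\Big\{\pm\sum_{m=1}^nw_m\int_0^1(H-\bH)\varphi_m\ :\ \sum_{m=1}^n\int_0^1\varphi_m\log\varphi_m\le\log n\Big\},
\end{equation}
where the $\varphi_m$ range over probability densities on $[0,1]$.

\begin{theo}[Exact upper and lower limits]\label{ER}
Assume (G), let $\alpha<k-1/p$, and suppose that \eqref{fin} fails. Then, for both choices of sign,
\[
\limsup_{n\to\infty}\ \pm\Big(\frac{U_n}{b_n}-1\Big)=\limsup_{n\to\infty}\frac{r_ne_n^\pm}{b_n}<\infty\qquad\text{a.s.}
\]
Both constants are zero if \eqref{crit} holds, and both are strictly positive otherwise.
\end{theo}

Section~\ref{sec2} discusses earlier work and examples, and Section~\ref{sec3} collects preliminaries. Theorem~\ref{main} is proved in Section~\ref{sec4}, except for the criterion \eqref{crit}, which follows from Theorem~\ref{ER}. That theorem is proved in Section~\ref{sec5}. The Appendix contains two technical arguments.

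\section{Related results, remarks and extensions}\label{sec2}

\subsection{Earlier limit theory}
For pure jump $L$, the condition $p>\beta$ implies \eqref{fin}, and $\alpha>k-1/\beta$ implies \eqref{diff}. The stable convergence in \cite[Theorem 1.1(i)]{BLP} follows from Theorem~\ref{main}(i) and the equidistribution result \cite[Lemma 4.1]{BLP}. Parts (ii) and (iii) of that theorem are contained in Corollary~\ref{stable} and Theorem~\ref{main}(iii). Neither the condition (A-log) of \cite{BLP} nor the restriction $p\ge1$ is needed.

Basse-O'Connor and Podolskij \cite{BP} treat the critical values $\alpha=k-1/p$ with $p>\beta$, and $\alpha=k-1/\beta$ with a stable driver. The first order theory has also been extended to stochastic volatility \cite{BHP18}, general functionals \cite{BHP19}, kernels with several singularities \cite{LP} and random fields \cite{BPP}; see also \cite{Gl}. These limits hold in probability or stably in law. Normalisation by a truncated moment appears, for L\'evy processes, in the weak laws of Jacod \cite{J}.

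The earlier almost sure statements that we know for fractional L\'evy processes use dyadic scales. They include the wavelet estimator of \cite{AH} and \cite[Theorem 5.1]{BCI}, part of which is disputed in \cite[Section 2.4]{BLP}.

\subsection{Examples and consequences}
Let $\tau=0$ and $\alpha<k-1/p$ in Theorem~\ref{main}(i). Almost surely the jump times and the number $1$ are rationally independent. By Weyl's theorem, the cluster set of $n^{\alpha p}V(p;k)_n$ is therefore a.s.\ the interval
\[
[\min H,\max H]\cdot\sum_{s\in[0,1]}|\Delta L_s|^p,
\]
and the Ces\`aro means of this sequence converge a.s.\ to $\bH\sum_{s\in[0,1]}|\Delta L_s|^p$.

Condition \eqref{crit} does not involve $g$, $\alpha$ or $k$. The logarithm appears because, among the grids of size about $n$, some place all of the $c\log n$ largest jumps where $H$ exceeds its mean. By Lemma~\ref{mom} below, \eqref{crit} holds if $\tau>0$ and $p<2$. It also holds for stable and tempered stable drivers, where $A(v)\asymp v^{1-p/\beta}$ for $p<\beta$ and $A(v)\asymp\log v$ for $p=\beta$.

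It can fail for every $\beta\in(p,2)$. Let $\tau=0$, $N_1=2$, $N_{j+1}=\exp(\exp N_j)$, and let $\nu$ put mass $N_j/2$ at each of the points $\pm N_j^{-1/\beta}$. The Blumenthal--Getoor index is $\beta$. For $n=\lceil e^{N_j}\rceil$, Lemma~\ref{mom}(iii) with $v'=N_1+\dots+N_j$ gives $A(\log n)\asymp A(n)\asymp N_j^{1-p/\beta}$. Take $g(t)=t_+^\alpha e^{-t}$ and $g_0=0$, with $\alpha<k-1/p$. Then the weak law holds and the strong law fails. Since the weak law fixes the normalisation, no deterministic normalisation gives a finite non-zero almost sure limit.

\subsection{Methods and limitations}
The Fourier representation of $|x|^p$ and the separation of large jumps are used in \cite{BLP}, and empirical characteristic functions in \cite{BCI}. We also use a dyadic form of the telescoping decomposition of Ho and Hsing \cite{HH}, the iteration argument of Hoffmann-J\o rgensen \cite{HJ}, and the entropy bound for conditioned product measures of Csisz\'ar \cite{Cs}. Theorem~\ref{ER} is analogous to the law of Erd\H os and R\'enyi \cite{ERe}. The main new estimates are Propositions~\ref{exp} and~\ref{max}.

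We do not treat non-symmetric drivers. On the line $\alpha=k-1/p$, assumption (G-crit) excludes integer $\alpha$. Without (G-crit) we obtain there only Proposition~\ref{exp} and Corollary~\ref{stable}.

\section{Preliminaries}\label{sec3}

The letters $K,c$ denote positive deterministic constants that do not depend on $n$. In almost sure statements, $O(\cdot)$ and $o(\cdot)$ may depend on $\omega$. We write
\[
(f*dL)(t)=\int f(t-s)\,dL_s,\qquad \|y\|_{n,q}^q=\frac1n\sum_{i=k}^n|y(i/n)|^q,
\]
and always take measurable versions. Negligible terms are removed with the inequality
\begin{equation}\label{el}
\big||a+b|^p-|a|^p\big|\le\ep|a|^p+K_\ep|b|^p,\qquad\ep>0.
\end{equation}
For $q\ge2$ and a centred L\'evy process $L'$ with L\'evy measure $\nu'$, Rosenthal's inequality reads
\begin{equation}\label{ros}
\E\Big|\int f\,dL'\Big|^q\le K_q\Big\{\Big(\E|L_1'|^2\int f^2\Big)^{q/2}+\int|x|^q\,\nu'(dx)\int|f|^q\Big\}.
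\end{equation}
If $f$ takes values in a Hilbert space and vanishes outside $[-2,2]$, the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{bdg}
\E\Big\|\int f\,d\bL\Big\|^q\le K_q\sup_s\|f(s)\|^q,
\end{equation}
since the quadratic variation of $\bL$ has moments of all orders.

Let $B$ be the density of a sum of $k$ independent uniform variables on $[0,1]$, and put $\A_nf(t)=\int f(t-x/n)B(x)\,dx$. Since $\sum_{i\in\Z}B(i-x)=1$ a.e., Jensen's inequality gives
\begin{equation}\label{av}
\|\A_nf\|_{n,q}\le\|f\|_{L^q[0,1]},\qquad q\ge1.
\end{equation}
Approximating $f$ by continuous functions, we get for $f\in L^{p\vee1}[0,1]$ and continuous $y$
\begin{equation}\label{av2}
\|\A_nf-y\|_{n,p}\to\|f-y\|_{L^p[0,1]} .
\end{equation}

We first remove the remote past. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$, and let $\tilde g=(1-\chi)g$.

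\begin{lem}\label{remote}
Under (G) the process $R=\tilde g^{(k)}*dL$ exists and lies a.s.\ in $L^q[0,1]$ for every $q<\infty$. The contribution of $\tilde g$ to $n^k\Delta_{i,k}^nX$ is $\A_nR(i/n)$.
\end{lem}

\begin{proof}
By \cite[Theorem 2.7]{RR}, a function $f$ is $L$-integrable if and only if $\tau^2\int f^2+\iint(f(s)^2x^2\wedge1)\,\nu(dx)\,ds<\infty$. The function $\bar g(s)=\sup_{t\in[0,1]}|\tilde g^{(k)}(t-s)|$ is bounded and vanishes for $s\ge1$. Near infinity $g^{(k)}$ does not change sign and $\kappa_1=\A_1g^{(k)}$. Hence $\bar g(s)\le|\kappa_1(-s)|$ for large $-s$. As $\kappa_1(k-\cdot)$ is the kernel of $\Delta^1_{k,k}X$, it follows that $\bar g$ is $L$-integrable.

Thus only finitely many jumps satisfy $|\Delta L_s|\bar g(s)>1$, and each adds a continuous function to $R$. The rest of $R_t$ has bounded variance and a L\'evy measure carried by $[-1,1]$, so each of its moments is bounded in $t\in[0,1]$. The last assertion follows from the stochastic Fubini theorem in $L^2$.
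\end{proof}

\emph{From now on $\kappa_n$ and $b_n$ are built from $\chi g$, and $\kappa=(\chi g)^{(k)}\1_{(0,\infty)}$.} This changes the integral defining $b_n$ by a term bounded in $L^p$. By \eqref{el}, it affects neither the property $b_n\to\infty$ nor, in that case, the asymptotics of $b_n$. We now have
\[
U_n=\|\kappa_n*dL+\A_nR\|_{n,p}^p,
\]
and $F=\kappa*dL+R$ whenever $F$ exists. For $n\ge2k$ the functions $\kappa$ and $\kappa_n$ vanish outside $[0,1]$, and (G) gives
\begin{equation}\label{ker}
\kappa_n=\A_n\kappa\ \text{ on }(k/n,\infty),\qquad|\kappa(t)|\le Kt^{\alpha-k},\qquad|\kappa_n(t)|\le K(t+1/n)^{\alpha-k}.
\end{equation}
Moreover,
\begin{equation}\label{tan}
n^{\alpha-k}\kappa_n(x/n)\to c_0h_k(x)\quad\text{locally uniformly in }x.
\end{equation}
For $\delta\le1/2$ and $n\ge k/\delta$ set
\[
\kappa^\delta=\kappa\1_{(\delta,\infty)},\qquad f_n^\delta=\kappa_n-\A_n\kappa^\delta .
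\]
Then $|\A_n\kappa^\delta(t)|\le Kt^{\alpha-k}\1_{(\delta,1]}(t)$. The function $f_n^\delta$ vanishes outside $[0,2\delta]$, equals $\kappa_n$ on $[0,\delta]$, and obeys the last bound in \eqref{ker} uniformly in $\delta$.

Our assertions depend only on the law of $L$. We may therefore generate the jumps of $\bL$ from a unit rate Poisson process on $\R\times(0,\infty)$: a point $(s,v)$ gives a jump $\pm\rho(v)$ at time $s$, with an independent fair sign. We call $v$ the \emph{rank} of the jump. The jumps of $L-\bL$ get rank $0$. Put
\[
S(v)=\int_0^v\rho^p,\qquad\tau_v^2=\tau^2+\int_v^\infty\rho^2 .
\]

For $p<2$ and a symmetric infinitely divisible $\xi$ with $\E e^{\ii u\xi}=e^{-\Psi(u)}$,
\begin{equation}\label{fou}
|x|^p=C_p\int_0^\infty\frac{1-\cos ux}{u^{1+p}}\,du,\qquad
\E|\xi|^p=C_p\int_0^\infty\frac{1-e^{-\Psi(u)}}{u^{1+p}}\,du .
\end{equation}
So the $p$th moment is monotone and subadditive under addition of independent variables of this kind. If $\xi$ has no Gaussian part, $\E|\xi|^p$ is at most the $p$th moment of its L\'evy measure. The next lemma is proved in the Appendix. Its first part is a variant of \cite[Theorem 3.3]{RR}. A non-existent integral is assigned an infinite moment.

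\begin{lem}\label{mom}
Let $p<2$. For measurable $f$ and $v,v'>0$:
\begin{itemize}
\item[(i)] $\E|\int f\,d\bL|^p\asymp\int_0^\infty\big(1\wedge\int Q(uf(t))\,dt\big)u^{-1-p}\,du$. In particular, $A(v)\asymp\int_0^\infty(Q(u)\wedge v)u^{-1-p}\,du$.
\item[(ii)] $cA(v)\int_0^{1/v}|f|^p\le\E|\int f\,d\bL|^p\le KA(v)v^{-1}\sum_{l\in\Z}\sup_{[l/v,(l+1)/v]}|f|^p$.
\item[(iii)] $A$ is non-decreasing, and
\[
c\big(S(v)+v^{1-p/2}\tau_v^p\big)\le A(v)\le S(v')+v^{1-p/2}\tau_{v'}^p .
\]
Hence $A$ is bounded if and only if \eqref{fin} holds.
\end{itemize}
\end{lem}

\section{Proof of Theorem \ref{main}}\label{sec4}

\subsection{Proof of Theorem \ref{main}(i)}

Let $\alpha\le k-1/p$. We prove an expansion that also serves for part (ii). Given a large $n$, define $j$, $N$, $v=v_n$, $\delta$ and $f_n$ by
\[
N=2^{2^j}\le n<N^2,\qquad v=2^{j^2},\qquad\delta=v^{-3},\qquad f_n=f_n^\delta .
\]
Thus $v$ exceeds every power of $\log n$, while $\log v=O((\log\log n)^2)$. Jumps of rank at most $v$ are called \emph{big}, and $L'$ denotes $L$ without its big jumps. Put
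\[
d_n=\E\Big|\int f_n\,dL'\Big|^p,\qquad H_n(s)=\frac{\|f_n(\cdot-s)\|_{n,p}^p}{r_n},\qquad\bH_n=\frac1{r_n}\int|f_n|^p .
\]
The kernel bounds give $H_n\le K$ and $\bH_n\le K$. Errors are measured against
\[
\lambda_n=b_n+r_n\big(1+A(\sqrt n)\big)\quad(p<2),\qquad\lambda_n=r_n\quad(p\ge2).
\]
We have $r_n(1+S(v))\le K\lambda_n$, by Lemma~\ref{mom}(iii) if $p<2$ and since $S$ is bounded if $p\geq2$.

\begin{prop}\label{exp}
Under (G) and $\alpha\le k-1/p$,
\begin{align}
U_n&=r_n\sum_{s\in[0,1]:\ \Delta L_s\text{ big}}|\Delta L_s|^pH_n(s)+d_n+o(\lambda_n)\qquad\text{a.s.},\label{e1}\\
b_n&=r_nS(v)\bH_n+d_n+o(\lambda_n)\qquad\text{if }p<2.\label{e2}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: The far part of the kernel.} Let $I_j=\int_\delta^1t^{(\alpha-k)p}\,dt$. Then $\sum_jI_j/r_N<\infty$; in the critical case the terms are $O(j^22^{-j})$. We also have
\begin{equation}\label{one}
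\sup_s\|\A_n\kappa^\delta(\cdot-s)\|^p_{n,p}\le KI_j .
\end{equation}
So $\|\A_n\kappa^\delta*d(L-\bL)\|_{n,p}^p=o(r_n)$ a.s., and $\|\A_nR\|_{n,p}$ is bounded by \eqref{av}. Put
\[
M_j=\max_{N\le n<N^2}\|\A_n\kappa^\delta*d\bL\|_{n,p}^p .
\]
For $p\ge2$, \eqref{av} and \eqref{ros} give $\E M_j\le KI_j$.

For $p<2$ we split $\bL$ at the rank $v'=\sqrt N$. The jumps of rank at most $v'$ contribute at most $KS(v')I_j$ to $\E M_j$. This follows from \eqref{av} and \eqref{fou} if $p\ge1$, and from \eqref{one} and subadditivity if $p<1$. By \eqref{av} with $q=2$, the rest of $\bL$ contributes at most
\[
K\tau_{v'}^p\|\kappa^\delta\|_{L^2}^p\le KA(v')(v')^{p/2-1}\delta^{(\alpha-k)p}\le KA(v')I_j .
\]
Hence $\E M_j\le KA(\sqrt N)I_j$. In both cases $\sum_j\E M_j/\min_{N\le n<N^2}\lambda_n<\infty$, so
\[
\|\A_n\kappa^\delta*dL+\A_nR\|_{n,p}^p=o(\lambda_n)\qquad\text{a.s.}
\]
For $p<2$ the same splitting gives $\E|\int\A_n\kappa^\delta\,d\bL|^p=o(\lambda_n)$, and therefore $d_n\le\E|\int f_n\,d\bL|^p\le K\lambda_n$. For $p\ge2$, \eqref{ros} and H\"older's inequality give
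\begin{equation}\label{dn}
d_n\le Kr_n\Big(\delta^{p/2-1}+\int_v^\infty\rho^p\Big)\le K\lambda_n .
\end{equation}

\emph{Step 2: The big jumps.} The probability that two big jumps in $[-1,2]$ lie within $4\delta$ of each other, or that one lies within $4\delta$ of $\{0,1\}$, is $O(v^2\delta)=O(1/v)$. This is summable in $j$. So a.s.\ for large $n$ neither happens, and $\|f_n*d(L-L')\|_{n,p}^p$ equals the first term in \eqref{e1}.

List the Poisson points with time in $[0,1]$ as $(T_m,\Gamma_m)$, with $\Gamma_1<\Gamma_2<\cdots$. The $T_m$ are independent and uniform, and $\Gamma_m/m\to1$ a.s. The function $\phi=\rho^p\1_{(0,v]}$ is non-increasing and at most $1$, so $|\sum_m\phi(am)-S(v)/a|\le1$ for all $a>0$. For large $m$, both $\phi(\Gamma_m)$ and $\phi(m)$ lie between $\phi((1+\ep)m)$ and $\phi((1-\ep)m)$. Hence for each $\ep\in(0,1/2)$,
\begin{equation}\label{weights}
\sum_m\big|\rho(\Gamma_m)^p\1_{\{\Gamma_m\le v\}}-w_m\1_{\{m\le v\}}\big|\le K\ep S(v)+O(1)\qquad\text{a.s.}
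\end{equation}
In particular the first term in \eqref{e1} is $O(\lambda_n)$. The number of big jumps in $[0,1]$ is $O(v)$.

\emph{Step 3: The small jumps.} Split $\{k,\dots,n\}$ into blocks of $\lceil2\delta n\rceil$ consecutive indices, the last one possibly shorter. Let $\xi_b$ be the contribution of block $b$ to $\|f_n*dL'\|_{n,p}^p$. The $\xi_b$ with $b$ of a fixed parity are independent, and $\E\xi_b\le3\delta d_n\le K\lambda_n/v$.

Consider the vector process $Z_t=(\int_{-1}^tf_n(i/n-s)\,dL'_s)_{i\in b}$, $t\in[-1,1]$, and the subadditive functional $|z|_*=(n^{-1}\sum_{i\in b}|z_i|^p)^{1/(p\vee1)}$. The process $Z$ has independent symmetric increments. Reflection at a first passage time gives
\[
\P\big(\sup_t|Z_t|_*>2x\big)\le2\P(|Z_1|_*>x).
\]
Its jumps satisfy $|\Delta Z|_*^{p\vee1}\le K\rho(v)^pr_n\le Kr_nS(v)/v\le K\lambda_n/v$. Take $x=K(\lambda_n/v)^{1/(p\vee1)}$ with $K$ large. Then the jumps are at most $x$, and the oscillation of $Z$ exceeds $x$ with probability at most $1/2$. Restarting $Z$ each time it has moved by more than $x$, we get $\P(|Z_1|_*>2lx)\le2^{-l}$. That is,
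\[
\P\big(\xi_b>Kl^{p\vee1}\lambda_n/v\big)\le2^{-l},\qquad l\in\N .
\]
Truncate the $\xi_b$ at $\lambda_n/\sqrt v$. Since $v$ exceeds every power of $\log n$, this changes some $\xi_b$ with probability at most $n^{-2}$, and it changes the sum of the means by $o(\lambda_n)$. The variances of the truncated variables sum to at most $K\lambda_n^2/\sqrt v$. Apply Bernstein's inequality to each parity. For large $n$ and every set $\mathcal B$ of blocks,
\[
\P\Big(\Big|\sum_{b\in\mathcal B}(\xi_b-\E\xi_b)\Big|>\ep\lambda_n\Big)\le n^{-2}+4e^{-c_\ep\sqrt v},
\]
which is summable in $n$.

Taking all blocks gives $\sum_b\xi_b=d_n+o(\lambda_n)$ a.s. Next condition on the big jumps, which are independent of $L'$, and take the blocks on which $f_n*d(L-L')$ is not identically zero. There are $O(v)$ of them, so their $\xi_b$ sum to $O(v\delta d_n)+o(\lambda_n)=o(\lambda_n)$ a.s. With Steps 1 and 2 and \eqref{el}, this proves \eqref{e1}.

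\emph{Step 4: The mean.} Let $p<2$ and $\xi=\int f_n\,d(\bL-L')$. Then $\P(\xi\ne0)\le2\delta v\to0$, and
\[
e^{-2\delta v}r_nS(v)\bH_n\le\E|\xi|^p\le r_nS(v)\bH_n .
\]
The lower bound comes from the event of exactly one Poisson point in $[0,2\delta]\times(0,v]$. Since $\xi$ is independent of $\int f_n\,dL'$, we get \eqref{e2} from Step 1 by applying \eqref{el} on $\{\xi\ne0\}$.
\end{proof}

Under the assumptions of Theorem~\ref{main},
\begin{equation}\label{Hn}
\sup_{4\delta\le s\le1-4\delta}|H_n(s)-H(ns)|\to0,\qquad\bH_n\to\bH .
\end{equation}
For $\alpha<k-1/p$ this follows from \eqref{tan}, since the bound $K(1+x)^{(\alpha-k)p}$ is summable. In the critical case it holds because $\kappa_n(t)\sim c_1t^{-1/p}$ as $t\to0$ and $nt\to\infty$, because $\log(n\delta)\sim\log n$, and because the ranges $t\le K/n$ and $\delta<t\le2\delta$ contribute $O(1/\log n)$.

Now assume \eqref{fin}. Then $\sum_{s\in[0,1]}|\Delta L_s|^p<\infty$ a.s. Also $\lambda_n\le Kr_n$, since for $p<2$ the function $A$ is bounded and $b_n\le S(\infty)\int|\kappa_n|^p$. It remains to find the limit of $d_n/r_n$. For $p<2$ we have $d_n/r_n\le\bH_n\int_v^\infty\rho^p\to0$. For $p=2$ we have $d_n/r_n=\tau_v^2\bH_n\to\tau^2\bH$. For $p>2$ the limit is zero by \eqref{dn}. Part (i) follows from \eqref{e1} and \eqref{Hn}. \qed

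\subsection{Proof of Theorem \ref{main}(ii)}

First let $\alpha\le k-1/p$ and suppose that \eqref{fin} fails, so that $p<2$. Put $a_n=b_n/r_n$. Lemma~\ref{mom}(ii) gives
\begin{equation}\label{an}
a_n\asymp A(n)\quad(\alpha<k-1/p),\qquad a_n\ge cA(\sqrt n)\quad(\alpha=k-1/p).
\end{equation}
Hence $a_n\to\infty$, $\lambda_n\le Kb_n$ and $S(v_n)\le Ka_n$. Subtract \eqref{e2} from \eqref{e1}, and use \eqref{weights} and \eqref{Hn}. This yields
\begin{equation}\label{Dn}
\frac{U_n}{b_n}-1=\frac{D_n}{a_n}+o(1)\quad\text{a.s.},\qquad D_n=\sum_{m\le v_n}w_m\big(H(nT_m)-\bH\big).
\end{equation}
The variable $D_n$ is centred with variance at most $K\sum_{m\le v_n}w_m^2\le Ka_n$, which proves the weak law. In the critical case $D_n=0$, which proves the strong law. The criterion \eqref{crit} is established in Section~\ref{sec5}.

Now let $\alpha>k-1/p$. For $p\ge2$ the sequence $b_n$ is bounded by \eqref{ros}, so we assume $p<2$. Fix $\gamma\in(p,2)$ with $(k-\alpha)\gamma<1$. Since $b_n$ may grow very slowly, we need a bound that holds for all $n$ at once.

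\begin{prop}\label{max}
Let $\delta_0\le1$ be a power of $1/2$ and $n_0\ge2k/\delta_0$. Let $\phi$ and $\phi_n$, $n\ge n_0$, be measurable, vanish outside $[0,\delta_0]$ and satisfy
\[
\phi_n=\A_n\phi\ \text{ on }(k/n,\infty),\qquad|\phi(t)|\le K_0t^{-1/\gamma},\qquad|\phi_n(t)|\le K_0(t+1/n)^{-1/\gamma}.
\]
For a polynomial $y$ put $Y_n=y+\phi_n*d\bL$, and let $\mu_n=\E|\int\phi_n\,d\bL|^p$. Then
\[
\E\sup_{n\ge n_0}\frac{\big|\|Y_n\|_{n,p}^p-\E\|Y_n\|_{n,p}^p\big|}{\sqrt{1+\mu_n}}\le K\delta_0^c,
\]
where $K$ and $c$ depend only on $K_0,y,p,\gamma,k$ and the law of $\bL$.
\end{prop}

\begin{proof}
Let $\delta\le\delta_0/2$ be a power of $1/2$, and let $n\ge n_0\vee(k/\delta)$. Put $I''=(2\delta,\infty)$. Put $I'=(\delta,2\delta]$ if $n\ge2k/\delta$, and $I'=[0,2\delta]$ otherwise. For fixed $n$, the sets $I'$ partition $[0,\delta_0]$ as $\delta$ varies. For $u>0$ define
\[
Y_n'=(\phi_n\1_{I'})*d\bL,\qquad Y_n''=y+(\phi_n\1_{I''})*d\bL,\qquad\varphi_n=\E e^{\ii uY_n'(0)}\in(0,1],
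\]
\[
G_n(t)=e^{\ii uY_n''(t)}\big(e^{\ii uY_n'(t)}-\varphi_n\big),\qquad\Theta_n(u)=\frac1n\sum_{i=k}^nG_n(i/n).
\]
Integrating out the independent variables $Y_n'(t)$ one at a time, starting with the smallest $\delta$, expresses $e^{\ii uY_n(t)}-\E e^{\ii uY_n(t)}$ as a sum over $\delta$ of the $G_n(t)$. The coefficients lie in $(0,1]$ and do not depend on $t$. By \eqref{fou} it suffices to show, for each fixed $\delta$, that
\begin{equation}\label{level}
\E\sup_n\,(1+\mu_n)^{-1/2}\int_0^\infty|\mathrm{Re}\,\Theta_n(u)|\,u^{-1-p}\,du\le K\delta^c .
\end{equation}
Write $\Lambda=\delta^{-1/\gamma}$ and $\ep=(1-p/\gamma)/2$, so that $\Lambda^p\delta^{1-\ep}=\delta^\ep$.

\emph{Step 1: Small and large $u$.} Since $|\Theta_n|\le2$, the range $u\ge1/\delta$ contributes at most $K\delta^p$.

For $n\ge2k/\delta$ and $I\in\{I',I''\}$ let $\psi_n^I=\phi_n\1_I-\A_n(\phi\1_I)$. This function is bounded by $K\Lambda$ and carried by at most two intervals of length $k/n$. Put
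\[
\mathcal E_n^2=\sum_I\Big(\frac1n\sum_{i=0}^n|(\psi_n^I*d\bL)(i/n)|^2+\int_0^1|\psi_n^I*d\bL|^2\Big).
\]
By \eqref{bdg}, $\E\mathcal E_n^q\le K_q\Lambda^qn^{-q/2}$. Summing over $n$ gives, for $q>2$ and $x\ge2k/\delta$,
\begin{equation}\label{err}
\E\sup_{n\ge x}\mathcal E_n^2\le K_q\Lambda^2x^{2/q-1}.
\end{equation}
We claim that
\[
\E\sup_n\big(\|Y_n'\|_{n,2}^2+\|Y_n''\|_{n,2}^2+\E|Y_n'(0)|^2\big)\le K\Lambda^2\delta^{1-\ep}.
\]
The polynomial $y$ is harmless, as $\Lambda^2\delta\geq1$. For $n\ge2k/\delta$, use \eqref{av}, the bound $\int_\delta^1\phi^2\le K\Lambda^2\delta$, and \eqref{err} with $q$ large. For the at most $k/\delta$ other values of $n$ we have $\sup_s\|\phi_n(\cdot-s)\|_{n,2}^2\le K\Lambda^2\delta$, and we sum \eqref{bdg} over these $n$ with $q$ large. The variance term is at most $K\Lambda^2\delta$. This proves the claim.

Since $|\mathrm{Re}\,G_n|\le Ku^2(|Y_n'|^2+|Y_n''|^2+\E|Y_n'|^2)$, the range $u\le1/\Lambda$ contributes at most $K\Lambda^p\delta^{1-\ep}=K\delta^\ep$ to \eqref{level}.

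For the remaining range put $\zeta_n=1-\varphi_n+\delta$. By \eqref{fou}, $\int_{1/\Lambda}^\infty\zeta_nu^{-1-p}\,du\le K(1+\mu_n)$. By the Cauchy--Schwarz inequality this range contributes at most $K\delta^{\ep/2}$, provided that
\begin{equation}\label{goal}
\E\sup_n|\Theta_n(u)|^2/\zeta_n\le K\delta^{1-\ep}\qquad\text{for }u\le1/\delta .
\end{equation}
We fix such a $u$ and prove \eqref{goal}.

\emph{Step 2: A martingale bound.} Let $\F_t$ be generated by the increments of $\bL$ up to time $t$. Then $G_n(t)$ is $\F_t$-measurable and bounded by $2$. Given $\F_{t-2\delta}$, it has mean zero and second moment at most $2\zeta_n$.

Let $\pi$ be a signed measure on $(0,1]$ with $|\pi|(C_j)\le3\delta$ for the cells $C_j=((j-1)\delta,j\delta]$, and put $M_j=\int_{C_j}G_n\,d\pi$. Along each residue class of $j$ modulo $3$, the $M_j$ are martingale differences. They satisfy $|M_j|^2\le K\delta\zeta_n$, and their conditional variances sum to at most $K\delta\zeta_n$. The Burkholder--Rosenthal inequality \cite[Theorem 21.1]{Bu} bounds the $q$th moment of such a sum, for $q\geq2$, by $K_q$ times
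\[
\E\Big(\sum_j\E\big[|M_j|^2\,\big|\,\F_{(j-3)\delta}\big]\Big)^{q/2}+\sum_j\E|M_j|^q\le K_q(\delta\zeta_n)^{q/2-1}\sum_j\E|M_j|^2 .
\]
As $\zeta_n\ge\delta$, we obtain
\begin{equation}\label{mart}
\zeta_n^{-q/2}\,\E\Big|\int G_n\,d\pi\Big|^q\le K_q\delta^{q/2-2}\sum_j\E\Big|\int_{C_j}G_n\,d\pi\Big|^2 .
\end{equation}
Let $J=2k\lceil\Lambda^2\delta^{-4}\rceil$. Apply \eqref{mart} with mass $1/n$ at each grid point, and sum over $n\leq J^4$:
\begin{equation}\label{smalln}
\E\max_{n\le J^4}|\Theta_n(u)|^q\zeta_n^{-q/2}\le K_qJ^4\delta^{q/2-2}.
\end{equation}

\emph{Step 3: Reduction to finitely many kernels.} Let $n>J^4$. For $I\in\{I',I''\}$ put $F^I(t)=\int_{-2}^2(\phi\1_I)(t-s)\,d\bL_s$. Its Fourier transform is
\[
\widehat{F^I}(z)=\widehat{\phi\1_I}(z)\int_{-2}^2e^{-\ii zs}\,d\bL_s,
\]
and the last integral has a bounded fourth moment. The operator $\A_n$ has multiplier $\hat B(z/n)$, and $|\hat B(x)|+|\hat B'(x)|\le K/(1+|x|)$. Consequently, for $0\le a\le b$,
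\[
|\hat B(a)-\hat B(b)|^2\le K\frac{((b-a)\wedge1)^2}{(1+a)^2}\le K\Big(\frac1{1+a}-\frac1{1+b}\Big).
\]
The function
\[
\vartheta(n)=\sum_I\int|\widehat{\phi\1_I}(z)|^2\frac{dz}{1+|z|/n}
\]
is non-decreasing and at most $K\Lambda^2$. Group the integers $n$ under consideration by the value of $\lfloor J^4\vartheta(n)/\Lambda^2\rfloor$. There are at most $KJ^4$ classes. Let $N=N(n)$ be the least element of the class of $n$. By Plancherel's theorem, Minkowski's inequality and monotone convergence, the supremum of $\|(\A_n-\A_N)F^I\|^2_{L^2(\R)}$ over one class has $L^2(\P)$-norm at most $K\Lambda^2J^{-4}$. Summing second moments over the classes gives
\begin{equation}\label{net}
\E\sup_{n>J^4}\|(\A_n-\A_{N(n)})F^I\|_{L^2(\R)}^2\le K\Lambda^2J^{-2}.
\end{equation}

Let $W(x)=J(1-J\,\mathrm{dist}(x,\Z))_+$, which has mean one, and let $t_n$ be the point of $n^{-1}\Z$ nearest to $t$. We pass from $Y_n'(t_n)$ to $Y_N'(t)$ through $\A_nF^{I'}(t_n)$, $\A_nF^{I'}(t)$ and $\A_NF^{I'}(t)$. In $L^2([0,1],W(nt)dt)$, the four differences have squared norms at most
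\[
\mathcal E_n^2,\qquad \frac{\|(\A_nF^{I'})'\|_{L^2}^2}{Jn^2}\le\frac KJ\|F^{I'}\|_{L^2}^2,\qquad J\|(\A_n-\A_N)F^{I'}\|_{L^2}^2,\qquad J\mathcal E_N^2 .
\]
The second bound uses that $|t-t_n|\le1/(Jn)$ where $W(nt)\neq0$. The same argument applies to $Y''_n$, as $y$ is Lipschitz on $[0,1]$. By \eqref{net} and \eqref{err} with $q=4$,
\[
\E\sup_{n>J^4}\int_0^1\big(|Y_n'(t_n)-Y_N'(t)|^2+|Y_n''(t_n)-Y_N''(t)|^2\big)W(nt)\,dt\le\frac{K\Lambda^2}J\le K\delta^4 .
\]
Since $u\le1/\delta$, stationarity now gives $|\varphi_n-\varphi_N|\le K\delta$, so $\zeta_N\le K\zeta_n$. Also $\Theta_n(u)$ differs from $\int_0^1G_n(t_n)W(nt)\,dt$ by at most $K/n$. Therefore
\begin{equation}\label{repl}
\E\sup_{n>J^4}\frac1{\zeta_n}\Big|\Theta_n(u)-\int_0^1G_{N(n)}(t)W(nt)\,dt\Big|^2\le K\delta .
\end{equation}

\emph{Step 4: Summation over the grids.} The Fourier coefficients of $W$ are non-negative and sum to $W(0)=J$. Expand $W-1$ in its Fourier series and use the inequalities of Minkowski and Bessel. For fixed $N$ and $j$,
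\[
\sum_{n\ge1}\Big|\int_{C_j}G_N(t)(W(nt)-1)\,dt\Big|^2\le J^2\int_{C_j}|G_N|^2\le4J^2\delta .
\]
Apply \eqref{mart} to $G_N$ with $\pi=dt$ and with $\pi=(W(nt)-1)\,dt$. Sum the latter bounds over $n>J^4$, and then sum both over the at most $KJ^4$ values of $N$. This gives
\[
\E\sup_{n>J^4}\zeta_{N(n)}^{-q/2}\Big|\int_0^1G_{N(n)}(t)W(nt)\,dt\Big|^q\le K_qJ^6\delta^{q/2-2}.
\]
Since $J\leq K\delta^{-4-2/\gamma}$, we have $(J^6\delta^{q/2-2})^{2/q}\le K\delta^{1-\ep}$ for $q$ large. With \eqref{smalln} and \eqref{repl}, this proves \eqref{goal}.
\end{proof}

Take $\phi_n=\kappa_n$, $\phi=\kappa$, $\delta_0=1$ and $y=0$. Then
\[
\|\kappa_n*d\bL\|_{n,p}^p=\frac{n-k+1}n\,b_n+O\big(\sqrt{1+b_n}\big)\qquad\text{a.s.}
\]
The norms $\|\A_nR\|_{n,p}$ and $\|\kappa_n*d(L-\bL)\|_{n,p}$ are a.s.\ bounded, by \eqref{av} and \eqref{ker}. If $b_n\to\infty$, then \eqref{el} gives $U_n/b_n\to1$ a.s. \qed

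\begin{proof}[Proof of Corollary \ref{stable}]
By \eqref{ker} and \eqref{tan},
\[
\E\Big|\int\kappa_n\,dL\Big|^p=\|\kappa_n\|_{L^\beta}^p\E|L_1|^p\sim m_pn^{p(k-\alpha-1/\beta)}.
\]
The jumps of $L-\bL$ contribute at most $K\int|\kappa_n|^p$, which is of smaller order. Hence $b_n$ has the same asymptotics. Lemma~\ref{mom}(i) gives $A(v)\asymp v^{1-p/\beta}$ for $v\geq1$, so \eqref{crit} holds, and Theorem~\ref{main}(ii) settles the case $\alpha\ne k-1/p$. If $\alpha=k-1/p$, then $r_n(1+A(\sqrt n))=o(b_n)$. Proposition~\ref{exp}, which does not use (G-crit), and \eqref{weights} show that $U_n$ and $b_n$ both equal $d_n+o(b_n)$ a.s.
\end{proof}

\subsection{Proof of Theorem \ref{main}(iii)}

Suppose first that $p\ge2$. Then $\alpha>k-1/2$, so \eqref{diff} holds and $\kappa\in L^p$. On $(0,\infty)$, the $k$-fold integral of $\kappa$ differs from $\chi g$ by a polynomial of degree less than $k$. This polynomial is $O(t^\alpha)$ at zero, so it vanishes. Hence $\kappa_n=\A_n\kappa$ everywhere and $U_n=\|\A_nF\|_{n,p}^p$. By \eqref{ros} and Lemma~\ref{remote}, $F\in L^p[0,1]$ a.s., and \eqref{av2} applies.

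For $p<2$ we prove a more general statement, which includes integer $\alpha$.

\begin{prop}\label{smooth}
Assume (G), $p<2$ and $\alpha>k-1/p$. If $\E|\int\kappa\,d\bL|^p=\infty$, then $b_n\to\infty$. Otherwise $F$ exists, $F\in L^p[0,1]$ a.s., and
\[
U_n=\int_0^1\Phi_n(F_t)\,dt+o(1+b_n)\qquad\text{a.s.},
\]
where $\Phi_n(x)=\E|x+\eta_n|^p$ and $\eta_n=\int(\kappa_n-\kappa)\,d\bL$.
\end{prop}

\begin{proof}
Since $\kappa_n\to\kappa$ on $(0,\infty)$, the first claim follows from Lemma~\ref{mom}(i) and Fatou's lemma.

In the second case $F\in L^p[0,1]$ a.s.\ by Fubini's theorem and Lemma~\ref{remote}. Lemma~\ref{mom}(i) and dominated convergence give $\E|\int_0^\delta\kappa\,d\bL|^p\to0$ as $\delta\to0$. Let $\delta\to0$ along powers of $1/2$ so fast that $F^\delta=R+\kappa^\delta*dL$ converges to $F$ in $L^p[0,1]$ a.s. Write
\[
\kappa_n*dL+\A_nR=f_n^\delta*d\bL+Z_n^\delta,\qquad Z_n^\delta=\A_nF^\delta+f_n^\delta*d(L-\bL).
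\]
We have $\sup_s\|f_n^\delta(\cdot-s)\|_{n,p}^p\le K\delta^{1-p/\gamma}$. By \eqref{av2}, a.s.\ for every polynomial $y$,
\[
\limsup_{\delta\to0}\limsup_{n\to\infty}\|Z_n^\delta-y\|_{n,p}^p\le K\|F-y\|_{L^p[0,1]}^p .
\]
Next, $\E|\eta_n|^p\le K(1+b_n)$. The difference $\int f_n^\delta\,d\bL-\eta_n=\int(\kappa-\A_n\kappa^\delta)\,d\bL$ tends to zero in $L^p$ as $n\to\infty$ and then $\delta\to0$. Apply Proposition~\ref{max} with $\phi_n=f_n^\delta$, $\phi=\kappa\1_{(0,\delta]}$ and $\delta_0=2\delta$. Its bounds are summable in $\delta$. Using \eqref{el} to compare the means, we get a.s., for all $y$ with rational coefficients,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1{1+b_n}\Big|\|y+f_n^\delta*d\bL\|_{n,p}^p-\int_0^1\Phi_n(y(t))\,dt\Big|=0 .
\]
By \eqref{el} again,
\[
\limsup_{n\to\infty}\frac{|U_n-\int_0^1\Phi_n(F_t)\,dt|}{1+b_n}\le K\ep\big(1+\|y\|_{L^p[0,1]}^p\big)+K_\ep\|F-y\|_{L^p[0,1]}^p .
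\]
For fixed $\omega$, let $y\to F$ in $L^p[0,1]$ and then $\ep\to0$.
\end{proof}

Assume \eqref{diff}, and put $\phi(t)=(t^{\alpha-k}\vee1)\1_{(0,1]}(t)$. Then $\int Q(u\phi)\le Ku^\gamma$ for $u\le1$. Indeed, on $\{u\phi\le1\}$ we use $Q(x)\le K|x|^\gamma$ and $\phi\in L^\gamma$. The set $\{u\phi>1\}$ is empty unless $\alpha<k$, and by scaling it then contributes $u^{1/(k-\alpha)}\int_0^1Q(t^{\alpha-k})\,dt$. As $|\kappa_n|+|\kappa|\le K\phi$, Lemma~\ref{mom}(i) and dominated convergence show that $b_n$ is bounded and $\E|\eta_n|^p\to0$. Proposition~\ref{smooth} gives $U_n\to\int_0^1|F_t|^p\,dt$ a.s.

Finally, suppose that \eqref{diff} fails, so that $\alpha<k$, and let $\alpha\notin\N$. As $t\downarrow0$,
\[
t^k\int\kappa((k+1-x)t)B(x)\,dx=\sum_{j=0}^k(-1)^j\binom kjg((k+1-j)t)\sim c_0h_k(k+1)t^\alpha .
\]
Here $h_k(k+1)=\alpha(\alpha-1)\cdots(\alpha-k+1)\int(k+1-x)^{\alpha-k}B(x)\,dx\ne0$. In view of the upper bound \eqref{ker}, it follows that $|\kappa|\ge ct^{\alpha-k}$ on a subset of $[t,(k+1)t]$ of measure at least $ct$. Since $Q(cu)\ge c^2Q(u)$ for $c\le1$, for small $t$ we obtain
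\[
\int_t^{(k+1)t}Q(\kappa(s))\,ds\ge c\int_t^{(k+1)t}Q(s^{\alpha-k})\,ds .
\]
Summing over $t=(k+1)^{-j}$ gives $\int Q(\kappa)=\infty$. By Proposition~\ref{smooth}, $b_n\to\infty$. \qed

\section{Proof of Theorem \ref{ER}}\label{sec5}

Here $p<2$ and $\alpha<k-1/p$. We have $a_n\asymp A(n)\to\infty$ and $S(n)\le Ka_n$. By \eqref{Dn} we must find the upper limits of $\pm D_n/a_n$. We treat the sign $+$; the other is the same with $\bH-H$ in place of $H-\bH$. Densities satisfying the constraint in \eqref{en} are called admissible.

\medskip\noindent\emph{Step 1: The size of $e_n^+$.} By Pinsker's inequality, $|\int(H-\bH)\varphi|\le K(\int\varphi\log\varphi)^{1/2}$. For $m>M$ we have $w_m\le S(M)/M$. So by the Cauchy--Schwarz inequality the terms with $m>M$ in \eqref{en} contribute at most
\begin{equation}\label{tail}
K\big(S(M)S(n)\,M^{-1}\log n\big)^{1/2}.
\end{equation}
By Lemma~\ref{nonconst} in the Appendix, $H$ is not constant. For small $c$, the densities $\varphi_m=1+c(H-\bH)\1_{\{m\le\log n\}}$ are admissible. Together with \eqref{tail} for $M=\log n$, this gives
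\[
c\,(S(\log n)-1)\le e_n^+\le K\sqrt{S(\log n)\,a_n}\le Ka_n .
\]
Thus $e_n^+/a_n\to0$ if and only if $S(\log n)=o(A(n))$.

This condition is equivalent to \eqref{crit}. One direction follows from $S\le KA$. For the other, let $v=\log n$. We have $\tau_v^2\le\rho(v)^{2-p}S(n)+\tau_n^2$ and $v\rho(v)^p\le S(v)$, so Lemma~\ref{mom}(iii) gives
\[
A(v)\le S(v)+v^{1-p/2}\tau_v^p\le KS(v)^{1-p/2}A(n)^{p/2}+K(v/n)^{1-p/2}A(n).
\]
This proves the last sentence of the theorem.

\medskip\noindent\emph{Step 2: The upper bound.} For $\theta>1$ and large $n$ we claim that
\[
\P(D_n>\theta e_n^+)\le n^{-\theta}.
\]
Suppose not, and condition the independent uniform fractional parts $\{nT_m\}$, $m\le v_n$, on this event. The conditional law has relative entropy less than $\theta\log n$. Relative entropy with respect to a product measure is superadditive, so the marginal densities $\varphi_m$ satisfy $\sum_m\int\varphi_m\log\varphi_m<\theta\log n$. By convexity the densities $\theta^{-1}\varphi_m+1-\theta^{-1}$, completed by uniform ones, are admissible. Their value in \eqref{en} is $\theta^{-1}\E[D_n\mid D_n>\theta e_n^+]>e_n^+$, a contradiction. The Borel--Cantelli lemma and $\theta\downarrow1$ give $\limsup D_n/a_n\le\limsup e_n^+/a_n$ a.s.

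\medskip\noindent\emph{Step 3: Regularity of $a_n$.} Apply the upper bound of Lemma~\ref{mom}(ii) with $v=n$ to $\kappa_n-c_0n^{k-\alpha}h_k(n\,\cdot)$. By \eqref{ker} and \eqref{tan} the result is $o(r_nA(n))=o(b_n)$. Hence
\[
a_n\sim n\,\E\Big|\int c_0h_k(nt)\,d\bL_t\Big|^p=C_p\int_0^\infty n\big(1-e^{-\Psi(u)/n}\big)u^{-1-p}\,du,
\]
where $\Psi$ is the exponent of $\int c_0h_k\,d\bL$. The right-hand side increases in $n$, and decreases after division by $n$. So $a_l/a_n\to1$ whenever $n\to\infty$ and $l/n\to1$.

\medskip\noindent\emph{Step 4: A favourable configuration.} Fix $\ep\in(0,1/3)$. Divide $[0,1)$ into $\ell$ equal cells on each of which $H$ oscillates by at most $\ep$. Let $\tilde H(x)$ be the mean of $H-\bH$ over the cell $x\in\{1,\dots,\ell\}$. Put $M=\lceil(\log n)^{3/2}\rceil$, and let $\pi$ be the uniform law on $\{1,\dots,\ell\}^M$.

Choose admissible $\varphi_m$ with value at least $e_n^+-1$. Let $\mu$ be the law of the cells occupied by independent points with densities $(1-3\ep)\varphi_m+3\ep$, $m\le M$. Under $\mu$, the variable $\log(d\mu/d\pi)$ has mean at most $(1-3\ep)\log n$, by convexity, and variance at most $K_\ell M=o(\log^2n)$. Also under $\mu$, the sum $\sum_{m\le M}w_m\tilde H(x_m)$ has variance at most $Ka_n$. By \eqref{tail}, its mean is at least $e_n^+-K_1\ep a_n$ for large $n$, where $K_1$ does not depend on $\ep$. Let
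\[
E=\Big\{x:\ \sum_{m\le M}w_m\tilde H(x_m)\ge e_n^+-(K_1+1)\ep a_n\Big\}.
\]
By Chebyshev's inequality, for large $n$,
\[
\pi(E)\ge n^{2\ep-1}\mu\big(E\cap\{d\mu/d\pi\le n^{1-2\ep}\}\big)\ge\tfrac12n^{2\ep-1}.
\]

\medskip\noindent\emph{Step 5: Some grid realises it.} For $n\le l\le n+n^{1-\ep}$, let $E_l$ be the event that the cells of $(\{lT_m\})_{m\le M}$ form an element of $E$. Then $\P(E_l)=\pi(E)$, so $\sum_l\P(E_l)\to\infty$.

Let $l\ne l'$. Given $\{lT_m\}$, the point $\{l'T_m\}$ is uniform on $l/\gcd(l,l')$ equally spaced points of the circle. This number is at least $l/|l-l'|\ge n^\ep$. So the point falls in a given cell with conditional probability at most $\ell^{-1}+n^{-\ep}$. By independence of the $T_m$,
\[
\P(E_l\cap E_{l'})\le(1+\ell n^{-\ep})^M\pi(E)^2=(1+o(1))\,\pi(E)^2 .
\]
By Chebyshev's inequality, some $E_l$ occurs with probability tending to one.

The first such $l$ is a function of $T_1,\dots,T_M$. Given these variables, the terms of $D_l$ with $M<m\le v_l$ have a centred sum with variance at most $Ka_n$. With Step 3 we conclude that
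\[
\P\Big(\sup_{l\ge n}\frac{D_l}{a_l}\ge\frac{e_n^+}{a_n}-K\ep\Big)\to1,
\]
where $K$ does not depend on $\ep$. Let $n\to\infty$ along a subsequence realising $\limsup e_n^+/a_n$, and then let $\ep\to0$. This gives the matching lower bound. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{mom}]
(i) Put $\Psi^*(u)=\int Q(uf(t))\,dt$. If $\int f\,d\bL$ does not exist, then $\Psi^*=\infty$ on $(0,\infty)$ and both sides are infinite. Otherwise let $\Psi$ be its exponent. The upper bound follows from \eqref{fou} and $\Psi\le2\Psi^*$.

Since $1-x^{-1}\sin x\ge c(x^2\wedge1)$, we have $u^{-1}\int_0^u\Psi\ge c\Psi^*(u)$. So some $a\in[0,u]$ has $\Psi(a)\ge c\Psi^*(u)$. The function $\phi=1\wedge\sqrt\Psi$ is even and subadditive, whence $\phi(a)\le\phi(x)+\phi(x+a)$. Squaring and averaging over $x\in[u,2u]$ gives
\[
1\wedge\Psi^*(u)\le\frac Ku\int_u^{3u}(1\wedge\Psi).
\]
Integration against $u^{-1-p}\,du$ gives the lower bound.

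(ii) Use (i), scaling in $u$, and the inequalities
\[
\int_0^{1/v}\big(Q(uf)\wedge v\big)\le1\wedge\int Q(uf)\le\frac1v\sum_l\Big(Q\big(u\sup_{[l/v,(l+1)/v]}|f|\big)\wedge v\Big).
\]

(iii) Monotonicity follows from \eqref{fou}, since $v(1-e^{-x/v})$ increases in $v$. For the upper bound, split $\bL$ at rank $v'$. Use \eqref{fou} for the jumps of lower rank and the second moment for the rest. For the lower bound, integrate the inequalities
\[
Q(u)\wedge v\ge\int_0^v(u^2\rho^2\wedge1),\qquad Q(u)\wedge v\ge(u^2\tau_v^2)\wedge v .
\]
The second holds because $Q(u)\ge v$ if $u\rho(v)\ge1$, and $Q(u)\ge u^2\tau_v^2$ otherwise.
\end{proof}

\begin{lem}\label{nonconst}
If $p<2$ and $0<\alpha<k-1/p$, then $H$ is not constant.
\end{lem}

\begin{proof}
Take $c_0=1$. For $u\in[0,1]$ we have $H(-u)=\sum_{l\ge0}|P_l(u)|^p$, where
\[
P_l(u)=\sum_{j=0}^{l\wedge k}(-1)^j\binom kj(l-j+u)^\alpha .
\]
If $k=1$, then $p>1$ and $\alpha<1$. The terms with $l\ge2$ have a Lipschitz sum, so $H(-u)=H(0)-pu^\alpha+o(u^\alpha)$ as $u\downarrow0$.

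Let $k\ge2$. The $P_l$ are holomorphic in $\{\mathrm{Re}\,u>0\}$. If $\alpha\in\N$, then $P_l\equiv0$ for $l\ge k$, and we discard these terms. Otherwise $l^{k-\alpha}P_l$ converges locally uniformly to a non-zero constant. In both cases the zeros of all the $P_l$ form a discrete subset of the half-plane. Fix $u_0\in(0,1)$ outside this set.

\emph{The case $p\ne1$.} The function $P_1(u)=(1+u)^\alpha-ku^\alpha$ has a simple zero at $u_1=(k^{1/\alpha}-1)^{-1}$. For real $u$ near $u_0$ we have $|P_l|^p=(\pm P_l)^p$. Continue the series, which converges locally uniformly, along a loop that winds once around $u_1$ and around no other zero. The $l$th term is multiplied by $e^{2\pi\ii pm_l}$, where $m_l$ is the order of vanishing of $P_l$ at $u_1$. If $H$ were constant, taking real parts would give
\[
\sum_l\big(1-\cos(2\pi pm_l)\big)|P_l(u_0)|^p=0 .
\]
This is impossible, since $m_1=1$ and $p\notin\N$.

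\emph{The case $p=1$, $\alpha\notin\N$.} Now $\alpha<k-1$, and $\sum_lP_l=0$ on $(0,1)$ by telescoping. Near $u_0$ we have $H(-u)=\sum_l\ep_lP_l(u)$ with signs $\ep_l$ that are eventually constant. So $H(-u)$ is there a finite linear combination of the functions $(j+u)^\alpha$, $j\ge0$. These have distinct branch points, so the combination cannot be a positive constant.

\emph{The case $p=1$, $\alpha\in\N$.} Here $h_k=\alpha!\,B^{(r)}$ with $r=k-1-\alpha\ge1$. It suffices to find a simple zero $x_0$ of $h_k$ such that $h_k$ is differentiable at every point of $x_0+\Z$. Indeed, each $|h_k(l+\cdot)|$ then has right derivative at least its left derivative at $x_0$, with strict inequality for $l=0$, so $H$ is not differentiable.

For $\alpha=1$ take $x_0=1+1/(k-1)$. For $\alpha\ge2$ the function $h_k$ is $C^1$, and we use a classical property of B-splines \cite{CS}. By Rolle's theorem $B^{(r)}$ has at least $r$ zeros in $(0,k)$. If one of them were multiple, $B^{(k-2)}$ would have at least $k-1$ zeros there. But $B^{(k-2)}$ is piecewise linear with non-zero alternating values at $1,\dots,k-1$, so it has exactly $k-2$.
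\end{proof}

\end{document}
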